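\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{\bf Total discontinuity of the solution map for the periodic
Holm--Staley b-family of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the time-$T$ solution map of the periodic $b$-family,
defined on smooth data, has a dense graph among the pairs of
$H^s\times H^s$ with equal means. This happens exactly when $b<1$ and
$s\le 3/2$, when $b=1$ and $s<3/2$, and when $b>3$ and $s<1$. In the first
two cases, any two smooth solutions with the same mean can be approximately
glued into one. The gluing is done by a fast flow which squeezes one state
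to a point and unfolds the other from a point.
\end{abstract}

\section{Introduction}

The $b$-family of Holm and Staley \cite{HS} is the equation
\begin{equation}\label{b}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
for a velocity $u(x,t)$ and its momentum $m$, with a real parameter $b$.
The values $b=2$ and $b=3$ give the Camassa--Holm (CH) equation \cite{CaHo}
and the Degasperis--Procesi (DP) equation \cite{DP}. We take
$x\in\mathbb S=\mathbb R/2\pi\mathbb Z$ and write $H^s$ for the real
Sobolev space on $\mathbb S$. A \emph{solution} always means a $C^\infty$
solution. Its mean $[u]=\frac1{2\pi}\int_{\mathbb S}u\,dx=[m]$ is
conserved.

Himonas and Misio\l ek \cite{HM} proved that the CH solution map is not
uniformly continuous on bounded sets of $H^s$, $s\ge2$. Christov, Hakkaev
and Iliev \cite{CHI} obtained this for all $b\ne0$ and $s\ge3$. They
constructed two sequences of travelling waves whose distance tends to zero
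at $t=0$ and is, in the limit, at least $c\sin(t/2)$ at time $t$.
Non-uniform continuity is now known for all $b$ and all $s>3/2$
\cite{Gr,HH}. On the line, Inci \cite{In} showed that it occurs on every
ball. The problem is well-posed for these $s$, so the map is still
continuous.

For $s\le3/2$ continuity itself can fail. Himonas, Grayshan and Holliman
\cite{HGH} proved ill-posedness for $b>1$, $s<3/2$; see Novruzov \cite{No}
for $b<1$. Norm inflation in $H^{3/2}$ is due to Guo, Liu, Molinet and Yin
\cite{GLMY} for $1<b\le3$, and to Guo and Ye \cite{GY} for $b\ne1$ on the
line. A recent account is given in \cite{GHH}. These works exhibit
particular data with norm inflation or non-uniqueness. They do not say
which states can be reached by perturbing a given datum.

We find all $(b,s)$ for which \emph{every} state with the correct mean can
be reached, approximately, from a neighbourhood of \emph{every} datum.

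\begin{thm}\label{main}
Let $b,s\in\mathbb R$ and $T>0$. The following are equivalent.
\begin{itemize}
\item[(A)] For all $f,g\in H^s$ with $[f]=[g]$ there are solutions $u_n$ of
\eqref{b} on $[0,T]$ such that $u_n(0)\to f$ and $u_n(T)\to g$ in $H^s$.
\item[(B)] For every solution $U$ on $[0,T]$ and every $f\in H^s$ with
$[f]=[U]$ there are solutions $u_n$ on $[0,T]$, with the same mean, such
that
$$
\|u_n(0)-f\|_{H^s}\to0,\qquad
\sup_{\tau\le t\le T}\|u_n(t)-U(t)\|_{H^s}\to0\quad(0<\tau\le T).
$$
\item[(C)] One of the following holds:
$$
{\rm(i)}\ \ b<1,\ s\le\tfrac32;\qquad
{\rm(ii)}\ \ b=1,\ s<\tfrac32;\qquad
{\rm(iii)}\ \ b>3,\ s<1.
$$
\end{itemize}
\end{thm}

To compare with \cite{CHI}, apply (B) to one $f$ and two solutions
$U,\tilde U$. We get two sequences with the same limit at $t=0$, whose
difference tends to the prescribed function $U(t)-\tilde U(t)$ for every
$t\in(0,T]$. By (A), in the range (C) the map $u(0)\mapsto u(T)$ is
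discontinuous at every point of its domain and unbounded on every ball.
This remains so if its values are measured in an arbitrarily weak Sobolev
norm.

In cases (i) and (ii) the change of state can be made at any time and can
be repeated.

\begin{thm}\label{glue}
Assume {\rm(i)} or {\rm(ii)}. Let $U^-$ and $U^+$ be solutions on
$[-T_-,0]$ and $[0,T_+]$ with the same mean. For every $\tau>0$ there is a
solution $u$ on $[-T_-,T_+]$, with this mean, such that
$\|u(t)-U^\pm(t)\|_{H^s}<\tau$ for $\tau\le\pm t\le T_\pm$.
\end{thm}

\begin{cor}\label{path}
Assume {\rm(i)} or {\rm(ii)}. Let $\Gamma:[0,T]\to H^s$ be any continuous
path with constant mean, and let $\tau>0$. There is a solution $u$ on
$[0,T]$ with $\|u(t)-\Gamma(t)\|_{H^s}<\tau$ outside a set of times of
measure less than $\tau$. This set can be chosen to avoid any given finite
set.
\end{cor}

The idea for $b\le1$ is to store compressed copies of the two states on
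opposite arcs of the circle, with a large positive and a large negative
momentum between them. The resulting flow quickly expands one arc to almost
the whole circle forward in time, and the other arc backward in time.
Conservation of the mean ensures that no peak survives where the rest of
the circle collapses. The large momentum is a smooth relative of the
peakon--antipeakon data of \cite{HGH,No}. The endpoint $s=3/2$ uses, as in
\cite{GLMY,GY}, the failure of the embedding $H^{1/2}\subset L^\infty$. Our
Riccati formulas along characteristics have exact counterparts for the
generalized Proudman--Johnson equation \cite{SS}.

Section 2 describes the fast flow, and Section 3 shows that it unfolds the
stored state. Section 4 contains the Sobolev estimates and the proofs of
Theorem \ref{glue} and Corollary \ref{path}. Section 5 treats the remaining
cases and completes the proof of Theorem \ref{main}.

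\section{Solutions with a large odd momentum}

We use two standard facts, valid for all $b$ (see \cite{ChHa,HH}).
\begin{itemize}
\item[(F1)] For $s>3/2$, a smooth datum $u_0$ has a unique solution for
$|t|\le c_{b,s}/\|u_0\|_{H^s}$, and $\|u(t)\|_{H^s}\le2\|u_0\|_{H^s}$ there.
\item[(F2)] A solution can be continued as long as $\int\|u_x\|_\infty dt$
is finite. This follows from the energy inequality
$\frac d{dt}\|u\|^2_{H^s}\le C\|u\|_{C^1}\|u\|^2_{H^s}$ and the
conservation of $[u]$.
\end{itemize}
Here $\|\cdot\|_p$ is the norm of $L^p(\mathbb S)$. Equation \eqref{b} is
invariant under translations and under $u\mapsto-u(x,-t)$ and
$u\mapsto-u(-x,t)$. We have $u=G*m$, where $G$ is periodic and
$G(x)=\cosh(x-\pi)/(2\sinh\pi)$ on $[0,2\pi]$. With
$g_0=e^{-\pi}/(2\sinh\pi)$,
\begin{equation}\label{G}
G''=G-\delta_0,\quad g_0\le G\le1,\quad|G'|\le1,\quad g_0\le G\pm G'\le2.
\end{equation}
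The flow of $u$ is defined by $q_t=u(q,t)$, $q(\xi,0)=\xi$. It satisfies
$q(\xi+2\pi,t)=q(\xi,t)+2\pi$ and
\begin{equation}\label{flow}
\partial_t\log q_\xi=u_x(q,t),\qquad m(q,t)\,q_\xi^b=m(\xi,0).
\end{equation}
We often omit the argument $t$.

In Sections 2--4 we assume $b\le1$ and put
$$
\lambda=\frac{1-b}2,\qquad
E(r)=(1+\lambda r)^{-1/\lambda}\ \ (\lambda>0),\qquad
E(r)=e^{-r}\ \ (\lambda=0).
$$
Let $J=[-1,1]$, $K\ge2$ and $0<\kappa\le1/2$. A \emph{profile} is a smooth,
even, $2\pi$-periodic function $a$, nondecreasing on $[0,\pi]$, such that
\begin{equation}\label{prof}
a=0\ \text{on }J,\qquad a=K\ \text{on }[1+\kappa,\pi-1-\kappa],\qquad
a(\xi)+a(\xi+\pi)=2K.
\end{equation}
Consider the solution with $m(\cdot,0)=a'+\rho_0$, where $\rho_0$ is smooth
and periodic. By \eqref{flow}, $m=\mu+\rho$, where $\mu(q)q_\xi^b=a'$ and
$\rho(q)q_\xi^b=\rho_0$. For $|\xi|\le\pi$ set
$$
z(\xi,t)=\int_0^\xi a'q_\xi^{2\lambda}\ \ge0,\qquad
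Z(t)=\int_{-\pi}^\pi zq_\xi,\qquad c(t)=z(\pi,t)-z(-\pi,t).
$$
Conservation of the mean gives $c=\int\mu\,dx=\int\rho_0-\int\rho\,dx$.
The arc complementary to $q(J)$ is $I=q([1,2\pi-1])$. We denote its length
by $\ell$. It contains the support of $\mu$ and the point $x_*=q(\pi)$.

Let $\tilde z$ be the periodic function with $\tilde z(q(\xi))=z(\xi)$ for
$|\xi|<\pi$. Then $\tilde z_x=\mu-c\delta_{x_*}$. Hence, away from $x_*$,
\begin{equation}\label{V}
u_x=V-\tilde z,\qquad V=G*\tilde z+G'*(\rho+c\delta_{x_*}).
\end{equation}

\begin{lm}\label{apriori}
Suppose that the solution exists on $[0,t_1]$ and that
$\int_0^{t_1}(\|\rho\|_1+|c|)\,dt\le\Lambda$. Then on $[0,t_1]$, with
constants depending only on $b$ and $\Lambda$,
\begin{gather}
\int_0^{t_1}\|V\|_\infty dt\lesssim1,\qquad q_\xi\simeq E(ta),\qquad
z\simeq\frac a{1+\lambda ta},\label{ap1}\\
\|\mu\|_1\lesssim\frac K{1+\lambda Kt},\qquad
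\|\rho\|_1\lesssim\|\rho_0\|_1,\qquad
\ell(t)+\int_t^{t_1}Z\lesssim\kappa+E(Kt).\label{ap2}
\end{gather}
\end{lm}

\begin{proof}
By \eqref{G} and \eqref{V},
$$
g_0Z-\|\rho\|_1-|c|\le V\le Z+\|\rho\|_1+|c|.
$$
On $J$ we have $z=0$, so $q_\xi\ge\exp(g_0\int_0^tZ-\Lambda)$ there. Since
$\int_Jq_\xi\le2\pi$, it follows that $g_0\int_0^{t_1}Z\le\Lambda+\log\pi$.
This proves the bound for $V$.

If $a(\xi)=0$, then $z(\xi,t)=0$ and $q_\xi\simeq1$. If $a(\xi)>0$, then
\begin{equation}\label{ric}
z_t=2\lambda\int_0^\xi(V(q)-z)z_\xi=2\lambda V^\sharp z-\lambda z^2,
\qquad V^\sharp=\frac1z\int_0^\xi V(q)z_\xi .
\end{equation}
As $z$ is monotone between $0$ and $\xi$, the number $V^\sharp$ is an
average of values of $V$ on $I$. Put $h=\exp(2\lambda\int_0^tV^\sharp)$
and $\hat h=\int_0^th$. Then $h\simeq1$ and $\hat h\simeq t$, with
$\hat h=t$ if $\lambda=0$. Solving \eqref{ric} and using \eqref{flow}, we
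find
$$
z=\frac{ah}{1+\lambda a\hat h},\qquad
q_\xi=E(a\hat h)\exp\int_0^tV(q).
$$
This gives \eqref{ap1}. The first two bounds in \eqref{ap2} follow from
$\|\mu\|_1=z(\pi)+z(-\pi)$ and $\|\rho\|_1=\int|\rho_0|q_\xi^{2\lambda}$.
Finally, $zq_\xi\simeq-\partial_tE(ta)$. Therefore
$$
\ell(t)+\int_t^{t_1}Z\lesssim\int_1^\pi E(ta)\,d\xi\lesssim\kappa+E(Kt).
\qedhere
$$
\end{proof}

For maps $q,y$ with positive derivatives on an interval $A$, let
$$
\dist_A(q,y)=\sup_A|q-y|+\sup_A|\log q_\xi-\log y_\xi|.
$$
Define the diffeomorphisms $\Phi_L:J\to[-L,L]$ by
$$
\tanh\frac{\Phi_L(\xi)}2=\frac{\tanh(L/2)}{\tanh(1/2)}\tanh\frac\xi2,
\qquad\text{and put }\Phi=\Phi_\pi .
$$

\begin{lm}\label{odd}
The solution $\bar u$ with $\rho_0=0$ exists for all $t\ge0$. Its flow
$\bar q$ satisfies $\dist_J(\bar q(t),\Phi)\lesssim\kappa+E(Kt)$.
\end{lm}

\begin{proof}
Lemma \ref{apriori} applies with $\Lambda=0$, so \eqref{V} and (F2) give
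global existence. By uniqueness $\bar u$ is odd. On $\bar q(J)$ it
satisfies $\bar u_{xx}=\bar u$, so it is a multiple of $\sinh x$ there.
Thus $\partial_t\log|\tanh(\bar q/2)|$ does not depend on
$\xi\in J\setminus\{0\}$. It follows that $\bar q=\Phi_L$ on $J$, with
$L=\bar q(1,t)$. By Lemma \ref{apriori}, $L\gtrsim1$ and
$0\le\pi-L\lesssim\kappa+E(Kt)$. The claim follows because $\Phi_L$ and
$\log\Phi_L'$ depend smoothly on $L>0$.
\end{proof}

\section{The solution on the expanding arc}

Fix a solution $U$ on $[0,T]$, with momentum $M$. Fix also a smooth
periodic $\rho_0$ such that
\begin{equation}\label{rho0}
\rho_0(\xi)=M(\Phi(\xi),0)\,\Phi'(\xi)^b\quad(\xi\in J),\qquad
[\rho_0]=[U].
\end{equation}
Let $u$ be the solution with initial momentum $a'+\rho_0$. Constants in
this section depend on $b,T,U,\rho_0$. They do not depend on $K$, $\kappa$
or the profile.

We need one elementary inequality. For $k\in\{G,G'\}$ and $f\in L^1(A)$,
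put
$$
\mathcal K_A[q,f](\xi)=\int_Ak(q(\xi)-q(\eta))\,f(\eta)\,
q_\xi(\eta)^{2\lambda}\,d\eta .
$$
If $q(A)$ and $y(A)$ have length at most $2\pi$, then in the interior of
$A$
\begin{equation}\label{lip}
|\mathcal K_A[q,f]-\mathcal K_A[y,f]|\le
C_b\dist_A(q,y)\int_A|f|\,(q_\xi^{2\lambda}+y_\xi^{2\lambda}).
\end{equation}
Indeed, for almost every $\eta$ the numbers $q(\xi)-q(\eta)$ and
$y(\xi)-y(\eta)$ lie in the same one of the intervals $(-2\pi,0)$,
$(0,2\pi)$. On each of these $k$ is bounded and Lipschitz. For the last
factor we use $|e^\alpha-e^\beta|\le|\alpha-\beta|(e^\alpha+e^\beta)$.

\begin{prop}\label{unfold}
There is $\delta\in(0,1/2]$ with the following property. Define $t_0$ by
$E(Kt_0)=K^{-\delta}$ and put $\eps=\kappa+K^{-\delta}$. If $\eps$ is small
enough, then $t_0\le K^{-1/2}$, the solution $u$ exists on $[0,T]$, and
\eqref{ap1}, \eqref{ap2} hold there. Moreover,
\begin{gather}
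\dist_{[-\pi,\pi]}(q(t_0),\bar q(t_0))+\int_{t_0}^TZ\,dt\lesssim\eps,
\label{u1}\\
\ell+\Big|\int_Im\,dx\Big|+\sup_{q(J)}|m-M|\lesssim\eps
\qquad(t_0\le t\le T).\label{u2}
\end{gather}
\end{prop}

\begin{proof}
Let $\Lambda_0=1+T\|\rho_0\|_1+\int_0^T\|M\|_1dt$. Let $t_1$ be the
supremum of the times $t\le T$ such that $u$ exists on $[0,t]$ and
$\int_0^t\|\rho\|_1\le\Lambda_0$. Since $|c|\le\|\rho_0\|_1+\|\rho\|_1$,
Lemma \ref{apriori} applies with $\Lambda=3\Lambda_0$. By \eqref{V} and
(F2), $u$ extends beyond $t_1$. So either $t_1=T$ or
$\int_0^{t_1}\|\rho\|_1=\Lambda_0$. In both cases $t_1\gtrsim1$.

\emph{The interval $[0,t_0]$.} Take $A=[-\pi,\pi]$. The functions $q_t$ and
$\partial_t\log q_\xi$ equal $\mathcal K_A[q,a']+O(\|\rho\|_1)$, with $k=G$
and $k=G'$ respectively. The same holds for $\bar q$ without the error
term. By \eqref{lip} and \eqref{ap2}, $\bar D=\dist_A(q,\bar q)$ satisfies
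$$
\bar D(t)\le C_1t+C_1\int_0^t\frac{K\bar D(t')}{1+\lambda Kt'}\,dt'.
$$
Gronwall's inequality gives $\bar D(t)\le C_1tE(Kt)^{-C_1}$. Choose
$\delta=1/(2+2\lambda+2C_1)$. Since $r\le E(r)^{-1-\lambda}$, we have
$t_0\le K^{-1+(1+\lambda)\delta}$. Thus $t_0\le K^{-1/2}<t_1$ for large
$K$, and $\bar D(t_0)\le C_1K^{-1/2}$. Also, by \eqref{ap2},
\begin{equation}\label{small}
\ell(t)+\int_{t_0}^{t_1}Z\lesssim\eps\qquad(t_0\le t\le t_1).
\end{equation}

\emph{The interval $[t_0,t_1]$.} For $\xi\in J$ let $y_t=U(y,t)$,
$y(\xi,0)=\Phi(\xi)$. Then $y(J)$ is a full period, and
$M(y)y_\xi^b=\rho_0$ by \eqref{rho0}. Hence $y_t$ and
$\partial_t\log y_\xi$ equal $\mathcal K_J[y,\rho_0]$, with $k=G$ and
$k=G'$. Put $D=\dist_J(q,y)$. The bound for $\bar D(t_0)$, Lemma \ref{odd}
and $\dist_J(\Phi,y(t_0))\lesssim t_0$ give $D(t_0)\lesssim\eps$.

Since $[m]=[M]$,
\begin{equation}\label{mass}
\Big|\int_Im\,dx\Big|=\Big|\int_J\rho_0\,(y_\xi^{2\lambda}-q_\xi^{2\lambda})
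\Big|\lesssim D.
\end{equation}
Integration by parts on each side of $x_*$ gives
$\int_I|x-x_*||\mu|\,dx=Z$. Also $\int_I|x-x_*||\rho|\,dx\lesssim\ell$. For
$|\xi|<1$ the function $k(q(\xi)-\cdot)$ is $1$-Lipschitz on $I$.
Subtracting its value at $x_*$, we obtain
$$
\Big|\int_Ik(q(\xi)-x)\,m(x)\,dx\Big|\lesssim D+Z+\ell.
$$
So on $J$ the functions $q_t$ and $\partial_t\log q_\xi$ equal
$\mathcal K_J[q,\rho_0]+O(D+Z+\ell)$. By \eqref{lip},
$$
D(t)\le D(t_0)+C\int_{t_0}^t(D+Z+\ell)\,dt'.
$$
With \eqref{small} this yields $D\lesssim\eps$ on $[t_0,t_1]$. Now
\eqref{u2} follows on this interval from \eqref{small}, \eqref{mass} and
the identity $m(q)=M(y)(y_\xi/q_\xi)^b$ on $J$.

\emph{The value of $t_1$.} On $[t_0,t_1]$ we have
$\int_{q(J)}|\rho|\le\|M\|_1+C\eps$. Where $a\ge K$ we have
$q_\xi\le CK^{-\delta}\le1$, so $\int_I|\rho|\le\|\rho_0\|_1+C\kappa$.
Consequently
$$
\int_0^{t_1}\|\rho\|_1dt\le Ct_0+\Lambda_0-1+C\eps<\Lambda_0 .
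$$
Hence $t_1=T$.
\end{proof}

\section{Gluing of solutions}

We keep the setting of Section 3 and fix $\tau\in(0,T]$. Constants may now
depend on $\tau$ as well. By \eqref{u2},
$\|m\mathbf 1_{q(J)}-M\|_2\lesssim\eps^{1/2}$. Thus, for $s\le3/2$,
$\tau\le t\le T$ and small $\eps$,
\begin{equation}\label{red}
\|u-U\|_{H^s}=\|m-M\|_{H^{s-2}}\lesssim\eps^{1/2}
+\|m\mathbf 1_I\|_{H^{s-2}}.
\end{equation}
It remains to estimate the momentum on the collapsing arc.

\begin{lm}\label{b1}
Let $b=1$ and $s<3/2$. For any profiles with $\kappa=1/K$ we have $u\to U$
in $C([\tau,T];H^s)$ as $K\to\infty$.
\end{lm}

\begin{proof}
We may assume $\gamma=3/2-s<1/2$, so that $H^{2-s}\subset C^\gamma$.
Subtract from a test function its value at $x_*$. By duality,
$$
\|m\mathbf 1_I\|_{H^{s-2}}\lesssim\Big|\int_Im\Big|+\ell^\gamma\|\rho\|_1
+\int_I|x-x_*|^\gamma|\mu|\,dx .
$$
At $x=q(\xi)\in I$ we have $|\mu|\,dx=|a'|\,d\xi$. By \eqref{ap1} and the
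monotonicity of $a$, also $|x-x_*|\lesssim\min(\ell,e^{-\tau a(\xi)})$. So
the last integral is at most
$C\ell^{\gamma/2}\int_0^\infty e^{-\gamma\tau a/2}da$. Now apply \eqref{u2}
and \eqref{red}.
\end{proof}

At $s=3/2$ the test functions are unbounded, and we must use the
cancellation between the two sides of $x_*$. The tool is an inequality of
Hardy type.

\begin{lm}\label{hardy}
Let $f\in C(\mathbb S)$ and $N(r)=\int_{-r}^rf$. Then
$$
\|f\|^2_{H^{-1/2}}\lesssim\int_{-\pi}^\pi|x|f^2dx
+\int_0^\pi N(r)^2\frac{dr}r+N(\pi)^2.
$$
\end{lm}

\begin{proof}
Let $\phi$ be smooth and periodic, and let $\phi_r$ be its average over
$(-r,r)$. If $|x'|\le|x|$, then $|x-x'|\le2|x|$. By Jensen's inequality,
$$
\int_{-\pi}^\pi\frac{|\phi(x)-\phi_{|x|}|^2}{|x|}dx\le
2\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{|\phi(x)-\phi(x')|^2}{|x-x'|^2}
dx\,dx'\lesssim\|\phi\|^2_{H^{1/2}}.
$$
Since $\partial_r\phi_r=(\phi(r)+\phi(-r)-2\phi_r)/(2r)$, an integration by
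parts gives
$$
\int f\phi=\int f\,(\phi-\phi_{|x|})\,dx+N(\pi)\phi_\pi
-\int_0^\pi N(r)\frac{\phi(r)+\phi(-r)-2\phi_r}{2r}\,dr .
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $b<1$ we use a special profile. Fix a smooth nondecreasing $\chi$,
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R\ge1$ take
the usual logarithmic cut-off: $B(\sigma)=\chi(1+R^{-1}\log\sigma)$ for
$\sigma>0$, and $B(\sigma)=0$ for $\sigma\le0$. It satisfies
$\int_0^1\sigma B'^2d\sigma\lesssim1/R$. Put $\gamma=\min(1/2,1/\lambda)$,
$\kappa=K^{-\gamma/2}$, and
\begin{equation}\label{special}
1+a(\xi)=\frac{1+K}{1+KB(\sigma)},\qquad\sigma=\frac{1+\kappa-\xi}\kappa,
\qquad0\le\xi\le\frac\pi2 .
\end{equation}
Extend $a$ by $a(\pi-\xi)=2K-a(\xi)$, evenness and periodicity. For large
$K$ this is a profile.

\begin{lm}\label{endpoint}
Let $b<1$. For the profiles \eqref{special},
$$
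\limsup_{K\to\infty}\ \sup_{\tau\le t\le T}\|u(t)-U(t)\|^2_{H^{3/2}}
\le C/R,
$$
with $C$ independent of $R$.
\end{lm}

\begin{proof}
Implicit constants below do not depend on $R$ or $K$. By \eqref{ap1},
\begin{equation}\label{late}
q_\xi\simeq(1+a)^{-1/\lambda},\qquad z\lesssim1\qquad(\tau\le t\le T).
\end{equation}
Choose $p>1$ with $bp<1$. Then
$$
\int_I|\rho|^pdx=\int_1^{2\pi-1}|\rho_0|^pq_\xi^{1-bp}d\xi
\lesssim\kappa+K^{-(1-bp)/\lambda}\to0 .
$$
Since $L^p\subset H^{-1/2}$, by \eqref{red} it suffices to estimate
$\|\mu\|_{H^{-1/2}}$. We apply Lemma \ref{hardy} with centre $x_*$.

\emph{Step 1: the weighted norm.} For $0\le\xi\le\pi$ let
$r_\pm(\xi)=\int_\xi^\pi q_\xi(\pm\eta)\,d\eta$. These are the distances
from $x_*$ to $q(\xi)$ and to $q(2\pi-\xi)$. By \eqref{late} both are
comparable to $r_0(\xi)=\int_\xi^\pi(1+a)^{-1/\lambda}$. As
$\mu^2dx=a'^2q_\xi^{4\lambda-1}d\xi$, we have
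$$
Q:=\int_I|x-x_*|\,\mu^2dx\lesssim
\int_1^\pi r_0\,(1+a)^{1/\lambda}\frac{a'^2}{(1+a)^4}\,d\xi .
$$
On $[1,1+\kappa]$, formula \eqref{special} and the monotonicity of $a$ give
$$
\frac{a'}{(1+a)^2}\le\frac{B'}\kappa,\qquad
r_0\,(1+a)^{1/\lambda}\le\kappa\sigma+\pi(1+KB)^{-1/\lambda}.
$$
On $[\pi-1-\kappa,\pi-1]$ we have $r_0(1+a)^{1/\lambda}\le\pi$, $a\ge K$
and $a'(\xi)=a'(\pi-\xi)$. So this interval contributes at most
$\pi\kappa^{-1}\int_0^1B'^2(1+KB)^{-4}d\sigma$. Elsewhere $a'=0$. Using
$B'd\sigma=dB$, we conclude that
\begin{equation}\label{Q}
Q\lesssim\int_0^1\sigma B'^2d\sigma
+\frac{\sup B'}\kappa\int_0^1\frac{dB}{(KB)^{\gamma}}
\lesssim\frac1R+K^{-\gamma/2}\sup B'.
\end{equation}

\emph{Step 2: approximate symmetry.} Let $\eps_1=\eps+K^{-2\lambda\delta}$.
This is bounded by a multiple of a negative power of $K$. On $[t_0,T]$ we
have $\int_I|\rho|\lesssim\eps_1$ by \eqref{ap1}, and so
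$|c|\lesssim\eps_1$ by \eqref{u2}. The function
$G'*(\rho\mathbf 1_{q(J)})$ is Lipschitz on $I$, with a bounded constant.
By \eqref{V}, the oscillation of $V$ on $I$ is therefore $O(Z+\eps_1)$.

Fix $\xi\in(0,\pi]$ with $a(\xi)>0$, and let $\theta=\log(z(\xi)/z(-\xi))$.
By \eqref{ric},
$$
\theta_t=-\lambda\,(z(\xi)-z(-\xi))+O(Z+\eps_1).
$$
The first term on the right has the sign of $-\theta$. Since $\bar q_\xi$
is even, \eqref{u1} and the definition of $z$ give
$|\theta(t_0)|\lesssim\eps$. Using \eqref{u1} again, we get
$|\theta|\lesssim\eps_1$ on $[t_0,T]$. With \eqref{late},
\begin{equation}\label{sym}
|z(\xi)-z(-\xi)|\lesssim\eps_1\qquad(0\le\xi\le\pi,\ \tau\le t\le T).
\end{equation}

\emph{Step 3: the function $N$.} Regard $I$ as an interval of $\mathbb R$,
and let
$$
P_+(r)=\int_{x_*-r}^{x_*}|\mu|\mathbf 1_I,\qquad
P_-(r)=\int_{x_*}^{x_*+r}|\mu|\mathbf 1_I .
$$
For large $K$ we have $\ell<r_-(0)$ and $\ell<\pi$. Then $N=P_+-P_-$ on
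$(0,\pi]$, and $P_\pm(r_\pm(\xi))=z(\pm\pi)-z(\pm\xi)$.

If $r\ge\ell$, then $N(r)=c=O(\eps_1)$. If $r<\ell$, write $r=r_-(\xi)$.
Then $r/C_2\le r_+(\xi)\le C_2r$ for a constant $C_2>1$. By \eqref{sym} and
the Cauchy--Schwarz inequality,
$$
N(r)^2\lesssim\eps_1^2+\big(P_+(C_2r)-P_+(r/C_2)\big)^2
\lesssim\eps_1^2+\int_{r/C_2}^{C_2r}r'P_+'(r')^2dr'.
$$
Finally, $a'=0$ on $[\pi-1,\pi+1]$, so $N(r)=0$ for
$r\le C^{-1}K^{-1/\lambda}$. Fubini's theorem now gives
$\int_0^\pi N^2dr/r\lesssim\eps_1^2\log K+Q$.

By Lemma \ref{hardy}, $\|\mu\|^2_{H^{-1/2}}\lesssim\eps_1^2\log K+Q$. The
claim follows from \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
We may assume $\tau\le\min(T_-,T_+)$. Let $M^\pm$ be the momenta of
$U^\pm$. The arcs $J$ and $J+\pi$ are disjoint. So there is a smooth
periodic $\rho_0$ with $[\rho_0]=[U^\pm]$ such that, for $\xi\in J$,
$$
\rho_0(\xi)=M^+(\Phi(\xi),0)\Phi'(\xi)^b,\qquad
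\rho_0(\pi+\xi)=M^-(\pi+\Phi(\xi),0)\Phi'(\xi)^b.
$$
Let $u$ have initial momentum $a'+\rho_0$. Then \eqref{rho0} holds with
$U=U^+$. By \eqref{prof}, the solution $-u(x+\pi,-t)$ has initial momentum
$a'-\rho_0(\cdot+\pi)$. It satisfies \eqref{rho0} with
$U=-U^-(x+\pi,-t)$. Thus the same profile serves in both directions of
time.

If $b=1$, apply Proposition \ref{unfold} and Lemma \ref{b1} with $K$ large.
If $b<1$, apply Proposition \ref{unfold} and Lemma \ref{endpoint}, taking
first $R$ and then $K$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{path}]
After truncating its Fourier series, we may assume that $\Gamma$ has smooth
values and is continuous in $H^3$. By (F1) and the equation, the solutions
with data $\Gamma(t)$ exist for a uniform time, with $u_t$ uniformly
bounded in $H^2$. Take a fine partition $0=t_0<\dots<t_k=T$ whose interior
points avoid the given finite set. On $[t_{j-1},t_j]$, the solution
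starting from $\Gamma(t_{j-1})$ stays within $\tau/2$ of $\Gamma$. Join
these $k$ solutions one after another by Theorem \ref{glue}, with
sufficiently small tolerances.
\end{proof}

\section{The cases $b\ge1$}

Throughout this section $\nu=(b-1)/2\ge0$. We write \eqref{b} as
\begin{equation}\label{cons}
m_t+(um)_x=-2\nu u_xm=\nu\,(u_x^2-u^2)_x .
\end{equation}

\subsection{The cases $b=1$ and $b>3$}

Let $U$ be a solution on $[0,T]$, with momentum $M$. Consider the solution
$u$ with
\begin{equation}\label{dat}
u(0)=U(0)+d_0-G'*\zeta_0,
\end{equation}
where $d_0\in\mathbb R$ and $\zeta_0$ is smooth and periodic. Define
$\zeta$ by
\begin{equation}\label{zeta}
\zeta_t+u\zeta_x=\nu\zeta^2-2\nu u_x\zeta,\qquad\zeta(0)=\zeta_0,
\end{equation}
and put
$$
w=u_x-\zeta,\qquad d=m+\zeta_x-M,\qquad X=\|\zeta\|_1,\qquad Y=\|d\|_1 .
$$
Then $d(0)=d_0$, and
\begin{equation}\label{dec}
u-U=G*d-G'*\zeta,\qquad w-U_x=G'*d-G*\zeta .
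\end{equation}
Call $t_1\in(0,T]$ \emph{admissible} if $u$ and $\zeta$ exist on $[0,t_1]$
and $\int_0^{t_1}(X+Y)\le1$. For $b>3$ put $\beta=1-1/\nu\in(0,1)$.

\begin{lm}\label{split}
Let $t_1$ be admissible. With constants depending only on $b,T,U$, we have
$\int_0^{t_1}\|w\|_\infty dt\lesssim1$ and, for $t\le t_1$,
\begin{equation}\label{Y}
Y(t)\lesssim|d_0|+\int_0^t(X+X^2)\,dt'.
\end{equation}
If $b=1$, then $X\lesssim\int|\zeta_0|e^{t\zeta_0}d\xi$. If $b>3$, there is
$h(\xi,t)\simeq1$ such that, with $\hat h=\int_0^th$,
\begin{equation}\label{X}
1+\nu\zeta_0\hat h>0,\qquad
\zeta(q)=\frac{\zeta_0h}{1+\nu\zeta_0\hat h},\qquad
X\lesssim\int\frac{|\zeta_0|\,d\xi}{(1+\nu\zeta_0\hat h)^\beta}.
\end{equation}
\end{lm}

\begin{proof}
By \eqref{dec},
$$
\|u-U\|_\infty+\|u_x-U_x\|_1+\|w-U_x\|_\infty\lesssim X+Y.
$$
This gives the bound for $w$. Differentiate \eqref{zeta}, use
$u_{xx}=u-m$, and add \eqref{cons}. For $\tilde m=m+\zeta_x$ this yields
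$\tilde m_t+(u\tilde m)_x=-2\nu(w\tilde m+\zeta u)$. Subtracting
\eqref{cons} for $M$, we get
$$
d_t+(ud)_x=-((u-U)M)_x-2\nu\big(wd+(w-U_x)M+\zeta u\big).
$$
The $L^1$ norm of the right side is at most $C(1+X+Y)Y+C(X+X^2)$. So
\eqref{Y} follows from Gronwall's inequality.

Along the flow, \eqref{zeta} reads $\dot\zeta=-\nu\zeta^2-2\nu w\zeta$.
Its solution is the one in \eqref{X}, with $h=\exp(-2\nu\int_0^tw(q))$. The
denominator stays positive because $\zeta$ is finite. From
$\partial_t\log q_\xi=(w+\zeta)(q)$ we get
$q_\xi\simeq(1+\nu\zeta_0\hat h)^{1/\nu}$ if $b>3$, and
$q_\xi\simeq e^{t\zeta_0}$ if $b=1$. It remains to use
$X=\int|\zeta(q)|q_\xi\,d\xi$.
\end{proof}

Small times are admissible, and $u_x-\zeta$ is bounded in $L^1_tL^\infty_x$
up to the supremum of the admissible times. By \eqref{zeta}, $\zeta$
continues through this supremum if $u$ does. By (F2), both continue if
$\zeta$ stays bounded. In either situation, $T$ is admissible as soon as
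\begin{equation}\label{boot}
\int_0^{t_1}(X+Y)\,dt\le\tfrac12\qquad\text{for every admissible }t_1 .
\end{equation}

For $b>3$, steep increasing fronts disappear almost at once. This is the
mechanism behind case (iii).

\begin{lm}\label{big}
If $b>3$ and $s<1$, then {\rm(B)} holds.
\end{lm}

\begin{proof}
We may assume that $f$ is smooth. Since $[f]=[U]$, there is a smooth
periodic $S>0$ with $S'=-(1-\partial_x^2)(f-U(0))$. Thus $f=U(0)-G'*S$.
For $\theta\in(0,1)$ choose a smooth periodic $\chi_\theta\ge0$ with mean
$1$, whose support in $\mathbb S$ has measure at most $\theta$. In
\eqref{dat} take
$$
d_0=0,\qquad\zeta_0(x)=S(x)\chi_\theta(jx),\qquad j\in\mathbb N .
$$
Then $[u]=[U]$, $\|\zeta_0\|_1\le2\pi\|S\|_\infty$, and the support of
$\zeta_0$ has measure at most $\theta$.

On an admissible interval, \eqref{X} and H\"older's inequality give
$$
0\le\zeta\lesssim\min(\|\zeta_0\|_\infty,1/t),\qquad
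X\lesssim\min\Big(1,\ t^{-\beta}\!\int\zeta_0^{1-\beta}\Big)
\lesssim\min\big(1,(\theta/t)^\beta\big).
$$
The constants do not depend on $\theta$ or $j$. By \eqref{Y},
$Y\lesssim\theta^\beta$. So \eqref{boot} holds for small $\theta$, and $u$
exists on $[0,T]$. By \eqref{dec},
$$
\|u(t)-U(t)\|_{H^1}\lesssim Y+\|\zeta\|_2\lesssim Y+(X/t)^{1/2}.
$$
As $\theta\to0$, this tends to zero uniformly in $j$ and in $t\in[\tau,T]$.

For fixed $\theta$ and $j\to\infty$, $\zeta_0$ converges to $S$ weakly in
$L^2$. Hence $u(0)\to f$ weakly in $H^1$, and so strongly in $H^s$. Take
$\theta_n\to0$ and then $j_n$ large enough.
\end{proof}

The next lemma shows that the inequalities for $s$ in (ii) and (iii) must
be strict.

\begin{lm}\label{rigid}
Let $b=1$ and $s=3/2$, or let $b>3$ and $s=1$. Suppose that $U$ and $u_n$
are solutions on $[0,T]$ and that $u_n(0)\to U(0)$ in $H^s$. Then
$\int_0^T\|u_n-U\|_\infty dt\to0$.
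\end{lm}

\begin{proof}
Put $f=u_n(0)-U(0)$. Then \eqref{dat} holds with $d_0=[f]$ and
$\zeta_0=f'-\int_0^x(f-d_0)$, and
$\eps:=|d_0|+\|\zeta_0\|_{H^{s-1}}\to0$. Let $t_1$ be admissible and
$\eps\le1$.

Let $b=1$. Expand the exponential and use the Sobolev inequality
$\|\zeta_0\|_p\le C\sqrt p\,\|\zeta_0\|_{H^{1/2}}$. This gives
$$
X\lesssim\sum_{k\ge0}\frac{T^k}{k!}\big(C\eps\sqrt{k+1}\big)^{k+1}
\lesssim\eps .
$$

Let $b>3$. Where $\zeta_0<0$, the first inequality of \eqref{X} at time
$t_1$ gives
$$
1+\nu\zeta_0\hat h(t)\ge1-\frac{\hat h(t)}{\hat h(t_1)}
\gtrsim\frac{t_1-t}{t_1}.
$$
Where $\zeta_0\ge0$, the left side is at least $1$. Hence
$X(t)\lesssim\eps\,(t_1/(t_1-t))^\beta$.

In both cases \eqref{Y} implies (using $\beta<1$ when $b>3$)
$$
\int_0^{t_1}(X+Y)\,dt\lesssim\eps+\int_0^{t_1}\big(X+(t_1-t)X^2\big)\,dt
\lesssim\eps .
$$
So \eqref{boot} holds for large $n$, and $T$ is admissible. The claim
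follows from \eqref{dec}.
\end{proof}

\subsection{The case $1<b\le3$}

Here the lifespan alone controls the size of a solution. The factorization
of $u_x^2-u^2$ used below is familiar from wave breaking for CH \cite{Co};
see \cite{Cor} for related criteria for the periodic $b$-family.

\begin{lm}\label{univ}
If $1<b\le3$, every solution on $[0,T]$ satisfies
$\|u_x(0)\|_1\le C_b\,(|[u]|+1/T)$.
\end{lm}

\begin{proof}
Let $\alpha=[u]$, and let $\psi$ be the primitive of $m-\alpha$ with mean
zero. Then $u=\alpha+G'*\psi$ and $u_x=G*\psi-\psi$. By \eqref{cons},
$$
\psi_t=-um+\nu(u_x^2-u^2)+\big[(1+\nu)u^2+(1-\nu)u_x^2\big].
$$
The last term, a mean value, is nonnegative because $\nu\le1$.

Let $\omega(t)=\max\psi\ge0$. At a maximum point, $m=\alpha$ and
$$
-u_x\mp(u-\alpha)=(G\pm G')*(\omega-\psi)\in[2\pi g_0\omega,\,4\pi\omega],
$$
by \eqref{G}. Thus $u_x^2-(u-\alpha)^2\ge(2\pi g_0\omega)^2$ and
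$|u-\alpha|\le2\pi\omega$ at this point. The function $\omega$ is
Lipschitz, and for almost every $t$ its derivative equals $\psi_t$ at a
maximum point \cite{CoEs}. Therefore
$$
\omega'\ge2c_0\omega^2-C_0\alpha^2,
$$
with $c_0,C_0>0$ depending only on $b$. If $c_0\omega(0)^2>C_0\alpha^2$,
then $\omega'\ge c_0\omega^2$ on $[0,T]$, which forces
$\omega(0)\le1/(c_0T)$. In every case $\omega(0)\lesssim|\alpha|+1/T$.
Finally, $\|u_x\|_1\le2\|\psi\|_1\le8\pi\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(C)$\Rightarrow$(B). Case (iii) is Lemma \ref{big}. In cases (i) and (ii)
we may assume that $f$ is smooth. For large $n$, the solution with datum
$f$ exists on $[0,1/n]$. Glue it to $U|_{[1/n,T]}$ by Theorem \ref{glue},
with tolerance $1/n$.

(B)$\Rightarrow$(A). Apply (B) to the constant solution $-[g]$ and the
datum $-g$. Then reverse time by $u\mapsto-u(x,T-t)$. This gives a solution
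$U$ on $[0,T]$ with $[U]=[g]$ and with $U(T)$ as close to $g$ as we wish.
Now apply (B) to $U$ and $f$.

(A)$\Rightarrow$(C). If (A) holds for some $s$, then by density it holds
for all smaller $s$. So it is enough to disprove (A) in three situations.

If $s>3/2$ and $u_n(0)\to0$, then $u_n(T)\to0$ by (F1). So (A) fails.

If $1<b\le3$, Lemma \ref{univ} bounds the first Fourier coefficient of
$u_n(0)$ in terms of $[u_n]$ and $T$. Hence, for a large constant $L$,
$u_n(0)$ cannot converge to $L\sin x$ in any $H^s$.

Finally, let $(b,s)$ be as in Lemma \ref{rigid}. By (F1) there is a small
nonzero solution $U$ on $[0,T]$ with $[U]=0$. Suppose that $u_n(0)\to0$ and
$u_n(T)\to U(T)$ in $H^s$. Lemma \ref{rigid} gives $u_n\to0$ in
$L^1(0,T;L^\infty)$. After reversing time, the same lemma gives $u_n\to U$
in that space. This is a contradiction. \hfill$\blacksquare$

\section{Conclusions}

For $s>3/2$, which includes the range of \cite{CHI}, the solution map of
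the periodic $b$-family is continuous and only uniformity fails. Theorem
\ref{main} identifies all pairs $(b,s)$, endpoints included, for which the
failure is total: an approximate knowledge of the datum in $H^s$ restricts
nothing about the later state except its mean. For $b<1$ these two regimes
are complementary. In particular, for these $b$ non-uniform continuity
holds for every real $s$. The interval $1<b\le3$, which contains CH and DP,
is the only one where total failure occurs in no Sobolev space.

Two limitations should be noted. In contrast with the travelling waves of
\cite{CHI}, the solutions of Theorem \ref{glue} become large during the
short transition, although their data converge. Also, the proofs use the
finite length of the circle, and we make no claim about the line.

\end{document}
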